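# An Area Law for Entanglement Growth in Coulomb Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how fast entanglement can cross a surface in a system of $N$ electrons in continuous three-dimensional space. The electrons interact with one another and with static nuclei through the exact Coulomb potential, with no ultraviolet cutoff. It is shown that in time $t$ the entanglement entropy of a box of side $\ell$ changes by at most $C(1+\varepsilon)\ell^2(1+|t|)$. Here $\varepsilon$ is the energy per unit volume, and $C$ depends neither on $N$ nor on the volume. For lattice-periodic states, the bound holds for every box. For arbitrary states, it holds on average over the position of the box, and an example in interacting jellium attains its order in area and time. It is also shown that, for every state of bounded energy density, volume-law entanglement across a fixed planar cut takes a time at least proportional to the side of the system to build up.

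## I. Introduction

In [1], Van Acoleyen, Mariën, and Verstraete proved the small incremental entangling conjecture of Kitaev and Bravyi [2]. For spin lattices with bounded short-range couplings, it gives a *dynamical area law*: the entropy of a region changes at a rate at most proportional to the area of its boundary (see also [3]). Gong *et al.* [4] extended this law to couplings bounded by $r^{-\alpha}$ with $\alpha>d+1$ in dimension $d$. Rényi entropies were treated in [5], and speed limits for relativistic fields were derived from causality in [6].

These results do not cover the Schrödinger equation of ordinary matter. Its local Hilbert spaces are infinite-dimensional and its velocities are unbounded. Its potential is singular and has $\alpha=1$, whereas [4] requires $\alpha>4$.

Speed limits in continuous space at finite energy density are described as a very hard problem in [7, Sec. 11.3]. Lieb–Robinson bounds are known for smeared interactions [8], [9], but that operator-norm approach cannot extend to unsmeared ones [10]. Recently, Lemm, Lu, and Singh [11] obtained a state-dependent bound without smearing. It concerns one dimension and smooth finite-range potentials, assumes higher moments of the local energy, and allows a velocity exponential in time. To our knowledge, no dynamical area law was known for interacting continuum fermions, even with smooth short-range forces.

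This paper proves such a law for the three-dimensional Coulomb problem, assuming only a bound on the mean energy. The proof uses two mechanisms. First, both sides of the cut receive a common coarse record of the slowly varying moments of the charge density. The record has entropy proportional to the area, and it turns almost all of the long-range interaction into one-sided terms. Second, the remaining terms are controlled by entangling-rate estimates that involve occupation probabilities instead of operator norms.

Several known tools are used. Smooth localization in Fock space appears in [12] and [11]. The decomposition of $1/|x|$ is that of Fefferman and de la Llave [13], and scale-by-scale product expansions of kernels underlie the fast multipole method [14]. Dimension-free rates for bounded product Hamiltonians appear in [15] and [5], and the grouping of eigenvalues by size follows [1]. Inequality (19) is of the kind used in [16]. Charging a thin layer along a cut by its degrees of freedom, and only the rest by its coupling strength, is a device from cut-set bounds for wireless networks [17], [18].

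Section II gives the model, and Section III states the results. Section IV constructs a two-sided representation of the dynamics. The upper bounds are proved in Section V and the matching example in Section VI. Section VII concludes.

Throughout, $\mathbb E$ is the quantum expectation, $\langle m\rangle=(1+|m|^2)^{1/2}$, and logarithms are natural. We write $f\lesssim g$ for $f\le Cg$, where $C$ depends only on the constant $Z$ below. For a cube $Q$, $jQ$ is the concentric cube that is $j$ times as wide.

## II. System Model

Let $\Lambda=(\mathbb R/L\mathbb Z)^3$, with an integer $L\ge100$, be divided into unit cubes called *cells*. The periodic Coulomb potential $v$ has Fourier coefficients $\hat v(k)=4\pi/|k|^2$ for $k\ne0$ and $\hat v(0)=0$. On $[-L/2,L/2]^3$,
$$v(x)=|x|^{-1}+L^{-1}v_0(x/L),$$
where $v_0$ is smooth, even, and independent of $L$.

Nuclei of charges $Z_\nu>0$ sit at distinct points $y_\nu$. Each cell carries nuclear charge at most $Z$, and $N\le ZL^3$. The Hamiltonian on $\bigwedge^N L^2(\Lambda;\mathbb C^2)$ is
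$$H=\sum_i\Big(-\Delta_i-\sum_\nu Z_\nu v(x_i-y_\nu)\Big)+\sum_{i<j}v(x_i-x_j)+\sum_{\nu<\nu'}Z_\nu Z_{\nu'}v(y_\nu-y_{\nu'}).$$
It is self-adjoint on the Sobolev space $H^2$. The case without nuclei is jellium. Any other positive coupling constant would change only the constants below.

The electrons may be entangled with two inert ancillas $\mathcal C_1$ and $\mathcal C_2$, with $\mathcal C_1$ finite-dimensional. Mixed states are therefore included. Let $\psi(t)=e^{-itH}\psi(0)$ be the joint pure state, assumed to have finite kinetic energy, and put
$$\varepsilon=L^{-3}\max\{\mathbb E[H],0\}.$$
The system is called *periodic* if the nuclei and the initial density matrix of the electrons are invariant under integer translations.

For $A\subset\Lambda$, the fermionic Fock space factorizes as $\mathcal F(A)\otimes\mathcal F(A^c)$. Let $S_A(t)$ be the von Neumann entropy of the marginal of $\psi(t)$ on $\mathcal F(A)\otimes\mathcal C_1$. A *box* is a product of three arcs with integer endpoints. A *slab* is a box with two sides equal to $L$.

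## III. Main Results

### A. Upper Bounds

**Theorem 1.** *For every box $A$ with sides at most $\ell$ and every $t$,*
$$\frac1{L^3}\sum_{z\in(\mathbb Z/L\mathbb Z)^3}\big|S_{A+z}(t)-S_{A+z}(0)\big|\le C(1+\varepsilon)\,\ell^2(1+|t|).\tag{1}$$
*If the system is periodic, each term of the sum obeys this bound. The constant $C$ depends only on $Z$.*

Without periodicity, the energy may concentrate near a given cut. The following bound still holds.

**Theorem 2.** *For every state, every slab $A$, and every $t$,*
$$|S_A(t)-S_A(0)|\le C(1+\varepsilon)\,L^3\Big(\frac{1+|t|}{L}\Big)^{2/7}.$$

Thus, at bounded energy density, changing the entropy by $\Omega(L^3)$ takes time $\Omega(L)$.

**Remark 1.** The theorems also limit communication. Let $\mathcal C$ be a finite-dimensional reference system. Then $I(\mathcal C:A)=S(\mathcal C)+S(A)-S(A\mathcal C)$, and $S(\mathcal C)$ is constant in time. Applying a theorem with $\mathcal C_1$ trivial and with $\mathcal C_1=\mathcal C$ bounds the change of $I(\mathcal C:A)$ by twice its right-hand side.

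### B. Achievable Growth

**Theorem 3.** *There are absolute constants $\varepsilon_0,V>0$ with the following property. For every $L$ divisible by $8$, jellium with $N=L^3$ has a pure state with $\varepsilon\le\varepsilon_0$ such that, for a slab of width $L/2$, the left-hand side of (1) is at least $L^2t$ whenever $1\le t\le L/(8V)$ and $Vt\in\mathbb Z$.*

**Remark 2.** Theorem 3 shows that (1) has the optimal order in area and time. We do not claim that the dependence on $\varepsilon$ or the exponent $2/7$ is optimal. The theorems bound the amount of information crossing a cut. They are not Lieb–Robinson bounds for a single signal.

## IV. Two-Sided Representation

Fix a box $A\ne\Lambda$. Until Section V-C, assume that $\psi(0)$ is in the domain of $H$.

### A. Local Energies

Define
$$e_c=1+\sum_i\|1_c(x_i)\nabla_i\psi\|^2+\mathbb E\sum_{i\ne j}\frac{1_c(x_i)\,1(|x_i-x_j|\le2)}{|x_i-x_j|}.$$
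Let $e(\Omega)$ be the sum of $e_c$ over the cells meeting $\Omega$, and let $N(\Omega)$ count the electrons in $\Omega$. Since $n^2\le1+2n(n-1)$ for integers $n\ge0$, we have $\mathbb E N(c)^2\lesssim e_c$. Hence, if $\Omega$ meets $M$ cells,
$$M\le e(\Omega),\qquad \mathbb EN(\Omega)\lesssim e(\Omega),\qquad \mathbb EN(\Omega)^2\lesssim M\,e(\Omega).\tag{2}$$
Put $\hat q(k)=\sum_ie^{-ik\cdot x_i}-\sum_\nu Z_\nu e^{-ik\cdot y_\nu}$.

**Lemma 1.** *At all times,*
$$\sum_ce_c+\frac1{L^3}\sum_{k\ne0}\frac{\mathbb E|\hat q(k)|^2}{|k|^2\langle k\rangle^2}\lesssim(1+\varepsilon)L^3.$$

The proof is in Appendix A.

**Lemma 2.** *Let $\Omega$ be a union of cells. A state on $\mathcal F(\Omega)$ with kinetic energy $T$ has entropy at most $\beta T+C\beta^{-3/2}|\Omega|$ for every $0<\beta\le1$.*

*Proof.* Apply the Gibbs variational principle to the second-quantized Neumann Laplacian of the cells. The logarithm of its partition function is $2|\Omega|\sum_{k\in\pi\mathbb N_0^3}\log(1+e^{-\beta|k|^2})\lesssim\beta^{-3/2}|\Omega|$. ∎

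A *scale* is a number $r=L/2^j\ge1$ with integer $j\ge0$. Call $A$ *small* if $\ell\le L^{3/4}/100$. In that case, let $r_0$ be the least scale with $r_0\ge\ell+2$, let $D$ be the cube of side $r_0$ concentric with $A$, and put $R=8r_0$. Otherwise put $R=L$. In both cases $R\lesssim\ell^{4/3}$.

With $d_c=\operatorname{dist}(c,\partial A)$, define
$$\omega_c=(1+d_c)^{-3/2}(1+d_c/R)^{-2},\qquad \mathcal E=\sum_c\omega_ce_c.$$
For $s\ge1$, there are $O(s\ell^2+s^3)$ cells with $d_c\le s$. Therefore
$$\sum_c\omega_c\lesssim\ell^2+R^{3/2}\lesssim\ell^2.\tag{3}$$
Let $W$ be the union of the cells touching $\partial A$. Every neighborhood $W'$ of $W$ of fixed width satisfies $e(W')\lesssim\mathcal E$.

### B. Splitting the Potential

Fix a nonzero smooth radial function $0\le\eta\le1$ supported in $|x|\le1/2$. By scaling, there is $c_0>0$ with $|x|^{-1}=c_0\int_0^\infty s^{-2}(\eta*\eta)(x/s)\,ds$. Define
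$$v_{\rm near}(x)=c_0\int_0^1s^{-2}(\eta*\eta)(x/s)\,ds.$$
It is supported in $|x|\le1$ and satisfies $0\le v_{\rm near}\le|x|^{-1}$. The difference $v-v_{\rm near}$ is smooth, with derivatives of order $j$ bounded by $C_j(1+|x|)^{-1-j}$.

Fix a smooth radial cutoff $\zeta$, equal to $1$ on $|x|\le1/2$ and supported in $|x|<1$. Put $v_{\rm out}=v-\zeta(x/R)/|x|$ if $A$ is small, and $v_{\rm out}=0$ otherwise. Let
$$v_{\rm mid}=v-v_{\rm near}-v_{\rm out}.$$
Dyadic cutoffs give $v_{\rm mid}=\sum_{r\le R}K_r$. Each $K_r$ is even, is supported in $|x|\le r$, and has derivatives of order $j$ bounded by $C_jr^{-1-j}$.

Tile $\Lambda$ by cubes $Q$ of side $r$, and take a smooth partition of unity $\xi_Q$ subordinate to the cubes $2Q$.

- If $r<L/8$, put $Q^*=5Q$, and choose a smooth $\xi_Q'$ equal to $1$ on $4Q$ and supported in $Q^*$.
- If $r\ge L/8$, put $Q^*=\Lambda$ and $\xi'_Q=1$.

All cutoffs take values in $[0,1]$ and vary at scale $r$. Expanding $K_r$ in a Fourier series of period $L_r=\min\{8r,L\}$ yields
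$$v_{\rm mid}(x-y)=\sum_{r\le R}\sum_Q\sum_{m\in\mathbb Z^3}\sum_{{\rm trig}\in\{\cos,\sin\}}c_{r,m}\,f(x)f'(y),\qquad |c_{r,m}|\lesssim r^{-1}\langle m\rangle^{-30}.\tag{4}$$
Here $f=\xi_Q\,{\rm trig}(2\pi m\cdot x/L_r)$ and $f'=\xi'_Q\,{\rm trig}(2\pi m\cdot x/L_r)$.

A set $Q^*$ that meets $W$ is called a *block* of scale $r$. If $A$ is small, $D$ counts as one more block, of scale $r_0$. A cell meets $O(1)$ blocks of each scale, and only when $r\gtrsim1+d_c$. Consequently,
$$\sum_{\text{blocks}}r^{-3/2}e(Q^*)\lesssim\mathcal E,\qquad e(Q^*)\gtrsim r^3.\tag{5}$$

### C. Labels and Registers

Let $\theta$ be $\frac\pi21_{A^c}$ convolved with a fixed mollifier of radius $1/2$. Put $\chi_1=\cos\theta$ and $\chi_2=\sin\theta$. Each electron will receive a label $a\in\{1,2\}$ with amplitude $\chi_a(x_i)$. Outside $W$, the label is $1$ in $A$ and $2$ in $A^c$.

We next choose finitely many *registers* $\alpha$, each with a test function $F_\alpha$.

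- Each term of (4) for which $Q^*$ is a block and $\langle m\rangle\le r^{1/3}$ receives two registers, with test functions $\chi_1^2f$ and $\chi_2^2f'$.
- If $A$ is small, each $f={\rm trig}(\pi m\cdot x/r_0)$ with $\langle m\rangle\le r_0^{1/3}$ receives one register, with test function $\chi_1^2f$. It belongs to the block $D$.

Each block has $O(r)$ registers. Put
$$\sigma_\alpha=r^{1/2}\langle m\rangle^{10},\qquad \Phi_\alpha=\sum_iF_\alpha(x_i).$$
The derivatives of $F_\alpha$ of orders $1$ to $6$ are $O(\langle m\rangle^6(r^{-1}+1_W))$ on its block and vanish elsewhere. Summing over $m$ and over the blocks gives
$$\sum_\alpha\sigma_\alpha^{-1}\|\nabla F_\alpha\|_{C^5(2c)}\lesssim\omega_c.\tag{6}$$

Let $g(y)=(2\pi)^{-1/2}\int\hat g(k)e^{iky}dk$, where $\hat g\in C_c^\infty(-\pi,\pi)$ is real and even with $\int\hat g^2=1$. By Parseval's identity, for every $y$,
$$\sum_{n\in\mathbb Z}g(n-y)^2=1,\qquad\sum_{n\in\mathbb Z}(n-y)^2g(n-y)^2=\int|\hat g'|^2.$$

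Side $a$ has a Hilbert space $\mathcal K_a$. It consists of the Fock space of the electrons with label $a$, the ancilla $\mathcal C_a$, and one copy of $\ell^2(\mathbb Z)$ for each register. Define an isometry $\psi\mapsto\Psi=J\psi\in\mathcal K_1\otimes\mathcal K_2$ by
$$\Psi=\sum_{(a_i),(n_\alpha)}\ \prod_i\chi_{a_i}(x_i)\prod_\alpha g\Big(n_\alpha-\frac{\Phi_\alpha}{\sigma_\alpha}\Big)\ \psi\otimes|(a_i)\rangle\otimes|(n_\alpha)\rangle|(n_\alpha)\rangle.$$
Both sides hold the same integers $n_\alpha$, and the positions have the same distribution as in $\psi$.

Let $N_a(f)$ be the sum of $f(x_i)$ over the electrons with label $a$. Given the positions, the labels and registers are independent. If $F_\alpha=\chi_a^2f$, then $N_a(f)$ has conditional mean $\Phi_\alpha$ and conditional variance at most $N(W\cap Q^*)$. Therefore
$$\|(N_a(f)-\sigma_\alpha n_\alpha)\Psi\|^2\lesssim\sigma_\alpha^2+\mathbb EN(W\cap Q^*).\tag{7}$$

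To find the dynamics of $\Psi$, extend the function $k$ on $\operatorname{supp}\hat g$ to a smooth real periodic function $\sum_j\kappa_je^{-ijk}$, so that $\sum_j|\kappa_j|<\infty$. Let $T_\alpha$ raise $n_\alpha$ by one, and put $P_\alpha=\sum_j\kappa_j(T_\alpha\otimes T_\alpha)^j$. Then
$$e^{-iyP_\alpha}\sum_ng(n)|n,n\rangle=\sum_ng(n-y)|n,n\rangle.$$
Let $\tau$ be the Pauli $y$ matrix on the label. Then $J$ appends fixed vectors and applies the unitary
$$\exp\Big(-i\sum_i\theta(x_i)\tau_i-i\sum_\alpha P_\alpha\Phi_\alpha/\sigma_\alpha\Big).\tag{8}$$
With $p_i=-i\nabla_i$, it follows that
$$Jp_i=(p_i+\mathcal A(x_i))J,\qquad \mathcal A=\tau\nabla\theta+\sum_\alpha\sigma_\alpha^{-1}P_\alpha\nabla F_\alpha.$$
By (6), $\mathcal A$ is bounded, so
$$\sum_i\|1_c(x_i)\nabla_i\Psi\|^2\lesssim e_c.\tag{9}$$
Moreover, $i\partial_t\Psi=\widetilde H\Psi$, where
$$\widetilde H=H_1+H_2+V_{\rm kin}+V_{\rm near}+V_{\rm mid}+V_{\rm out}.\tag{10}$$
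Here $H_a$ acts on side $a$ only, and $V_{\rm kin}=\sum_i(p\cdot\mathcal A+\mathcal A\cdot p+\mathcal A^2)_i$. The last three terms are the sums of $v_{\rm near}$, $v_{\rm mid}$, and $v_{\rm out}$ over pairs with different labels. The vector $\Psi$ is in the domain of each term.

**Lemma 3.** *The marginal $\rho$ of $\Psi$ on $\mathcal K_1$ satisfies $|S(\rho)-S_A|\lesssim\mathcal E$.*

The proof is in Appendix B.

## V. Upper Bounds

### A. Entangling Rates

Fix $0<\delta<1$ and put $G=\log(\rho+\delta)$. For an operator $V$ with $\Psi$ in the domains of $V$ and $V^\dagger$, define
$$\mathcal R(V)=\langle G\Psi,V\Psi\rangle-\langle V^\dagger\Psi,G\Psi\rangle.$$
This is linear in $V$ and continuous in the pair $(V\Psi,V^\dagger\Psi)$.

Let $h_\delta(\lambda)=\delta\log\delta-(\lambda+\delta)\log(\lambda+\delta)$. This function is analytic near $[0,1]$ and vanishes at $0$, and $\rho(t)$ is $C^1$ in trace norm. Hence
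$$\frac d{dt}\operatorname{Tr}h_\delta(\rho)=i\,\mathcal R(\widetilde H).\tag{11}$$
By monotone convergence, $\operatorname{Tr}h_\delta(\rho)\to S(\rho)$ as $\delta\downarrow0$. All estimates below are uniform in $\delta$.

**Lemma 4.**

1. *If $V$ is self-adjoint and acts on one side only, then $\mathcal R(V)=0$.*
2. *There are seminorms $\|\cdot\|_*$ on the bounded operators of each side, invariant under adjoints, such that $|\mathcal R(O_1\otimes O_2)|\le\|O_1\|_*\|O_2\|_*$ and, for $0<\mu\le1$,*
$$\|O\|_*^2\le40\big(\mu^{9/20}\|O^\dagger\Psi\|^2+\mu^{-11/20}\|O\Psi\|^2\big).\tag{12}$$
3. *Let $V=O_1\otimes O_2$ with $\|O_a\|\le1$. Suppose also that $V=X^\dagger UY$, where $\|U\|\le1$ and each of the bounded operators $X,Y$ acts on one side. Then*
$$|\mathcal R(V)|\lesssim(\|X\Psi\|\,\|Y\Psi\|)^{9/10}.$$

The proof is in Appendix C. For self-adjoint factors, part 2 with $\mu=1$ gives
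$$|\mathcal R(O_1\otimes O_2)|\le80\,\|O_1\Psi\|\,\|O_2\Psi\|.\tag{13}$$
By spectral truncation, (13) also holds for unbounded self-adjoint factors if $\Psi$ is in the domains of both factors and of their product.

### B. Terms Crossing the Cut

We now bound the last four terms of (10).

**Lemma 5.** $|\mathcal R(V_{\rm kin})|\lesssim\mathcal E$.

*Proof.* Expand $\tau$ in matrix units and each $P_\alpha$ in shifts, and insert a partition of unity subordinate to the cubes $2c$. Then $V_{\rm kin}$ becomes a sum of terms
$$d\Gamma(b\otimes|a\rangle\langle a'|)\,U,\qquad b=p\cdot w+w\cdot p+w_0.$$
Here $U$ is a product of one unitary on the registers of each side, and $w,w_0$ are smooth and supported in $2c$. By (6), the norms $\|(w,w_0)\|_{C^5}$ of the terms belonging to $c$ sum to $O(\omega_c)$. It therefore suffices to bound the rate of one term by $C\|(w,w_0)\|_{C^5}\,e(3c)$. Normalize $\|(w,w_0)\|_{C^5}=1$.

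Let $u_k$ be a normalized plane wave on $3c$ multiplied by a fixed cutoff that equals $1$ on $2c$ and is supported inside $3c$. The spin index is suppressed. Then
$$b=\sum_{k,k'}b_{kk'}|u_k\rangle\langle u_{k'}|,\qquad |b_{kk'}|\lesssim(\langle k\rangle+\langle k'\rangle)\langle k-k'\rangle^{-5}.$$
The truncations of this series and of its adjoint converge strongly on $H^1$.

Let $c_a$ denote the annihilation operators for label $a$, and put $o_k=\sum_a\|c_a(u_k)\Psi\|^2$. Parseval's identity and (9) give $\sum_k\langle k\rangle^2o_k\lesssim e(3c)$.

In the tensor product, $c_1=c\otimes1$ and $c_2=(-1)^{N_1}\otimes c$. Hence $c_a^\dagger(u_k)c_{a'}(u_{k'})U$ satisfies the hypotheses of part 3 of Lemma 4, and its rate is $O((o_ko_{k'})^{9/20})$. Summing and using Young's inequality bounds the rate of the term by a constant times
$$\sum_k\langle k\rangle o_k^{9/10}\le\sum_k\big(\langle k\rangle^2o_k+\langle k\rangle^{-8}\big)\lesssim e(3c).\qquad∎$$

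**Lemma 6.** $|\mathcal R(V_{\rm near})|\lesssim\mathcal E$.

The proof is in Appendix D.

**Lemma 7.** $|\mathcal R(V_{\rm mid})|\lesssim\mathcal E$.

*Proof.* By (4), $V_{\rm mid}=\sum c_{r,m}N_1(f)N_2(f')$. If $Q^*$ does not meet $W$, one of the two labels is absent from $Q^*$, and the term annihilates $\Psi$. So only blocks contribute.

Suppose first that $\langle m\rangle\le r^{1/3}$. Let $n,n'$ be the two registers of the term and $\sigma$ their common width. Then
$$N_1(f)N_2(f')=(N_1(f)-\sigma n)(N_2(f')-\sigma n')+\sigma n'N_1(f)+\sigma nN_2(f')-\sigma^2nn'.$$
On $\Psi$, each register may be read on either side. The last three terms can therefore be taken one-sided, and their rates vanish. The first can be taken to be a product across the cut. By (7) and (13), these terms contribute, for one block,
$$\lesssim\sum_mr^{-1}\langle m\rangle^{-30}\big(r\langle m\rangle^{20}+\mathbb EN(W\cap Q^*)\big)\lesssim1+r^{-1}\mathbb EN(W\cap Q^*).$$
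Summed over blocks, this is $O(\mathcal E)$, by (5) and $\sum_rr^{-1}\le2$.

For $\langle m\rangle>r^{1/3}$, apply (13) directly. By (2), these terms contribute $O(r^{-10}\,\mathbb EN(Q^*)^2)=O(r^{-7}e(Q^*))$ per block. Now use (5). ∎

For small $A$, define
$$\phi_{\rm tot}(x)=\sum_iv_{\rm out}(x-x_i)-\sum_\nu Z_\nu v_{\rm out}(x-y_\nu),$$
$$\mathcal G(\phi)=\sum_{1\le|\gamma|\le30}\frac{\ell^{2|\gamma|-2}}{|2D|}\int_{2D}|\partial^\gamma\phi|^2,\qquad \mathcal E'=\ell^2\,\mathbb E\,\mathcal G(\phi_{\rm tot})+\ell^{-1}e(D).$$
If $A$ is not small, put $\mathcal E'=0$.

**Lemma 8.** $|\mathcal R(V_{\rm out})|\lesssim\mathcal E+\mathcal E'$.

*Proof.* We may assume that $A$ is small. Let $\phi$ be defined like $\phi_{\rm tot}$, but with only the electrons of label $2$. It acts on side $2$. Let $\bar\phi$ be its mean over $2D$.

The total electron number is fixed, so $\bar\phi N_1(1)=\bar\phi\,(N-N_2(1))$ on $\Psi$, and this operator is one-sided. The nuclear part is also one-sided. We may thus replace $V_{\rm out}$ by the sum of $\phi(x_i)-\bar\phi$ over the electrons of label $1$. All of these lie in $D$.

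Multiply $\phi-\bar\phi$ by a cutoff equal to $1$ on $D$ and supported inside $2D$, and expand in a Fourier series on $2D$. The operator becomes $\sum N_1(f)\,b_f$, where $f={\rm trig}(\pi m\cdot x/r_0)$ and $b_f$ acts on side $2$. Integration by parts and Poincaré's inequality give
$$|b_f|\lesssim\langle m\rangle^{-30}\,\ell\,\mathcal G(\phi)^{1/2}.$$

For $x\in2D$ and $y\in D$, we have $v_{\rm out}(x-y)=L^{-1}v_0((x-y)/L)$. Since $v_0$ is even and $\ell\le L^{3/4}$, for $1\le|\gamma|\le30$,
$$\ell^{|\gamma|-1}|\partial^\gamma v_{\rm out}(x-y)|\lesssim\ell L^{-3}\le\ell^{-3}.$$
Hence $\mathcal G(\phi)\lesssim\mathcal G(\phi_{\rm tot})+\ell^{-6}N(D)^2$. By (2), $\|b_f\Psi\|^2\lesssim\langle m\rangle^{-60}\mathcal E'$.

If $\langle m\rangle\le r_0^{1/3}$, subtract the one-sided term $\sigma n\,b_f$. By (7) and (5),
$$\|(N_1(f)-\sigma n)\Psi\|^2\lesssim\langle m\rangle^{20}\mathcal E.$$
Otherwise, (2) and (5) give
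$$\|N_1(f)\Psi\|^2\lesssim\ell^3e(D)\lesssim\ell^{9/2}\mathcal E\lesssim\langle m\rangle^{20}\mathcal E.$$
By (13), the total rate is $O\big(\sum_m\langle m\rangle^{-20}(\mathcal E\mathcal E')^{1/2}\big)=O(\mathcal E+\mathcal E')$. ∎

### C. Proofs of Theorems 1 and 2

Integrate (11), apply Lemmas 4–8, and let $\delta\downarrow0$. Lemma 3 then gives
$$|S_A(t)-S_A(0)|\lesssim\mathcal E(0)+\mathcal E(t)+\Big|\int_0^t\big(\mathcal E(s)+\mathcal E'(s)\big)\,ds\Big|.\tag{14}$$

This extends to all states of finite kinetic energy. Indeed, spectral truncations of $\psi$ converge in $H^1$ uniformly in time, and $\mathcal E,\mathcal E'$ are continuous in that norm. The entropy is continuous on sets of bounded energy when the partition function is finite at all temperatures [19], as it is in Lemma 2.

*Proof of Theorem 1.* Average (14) over the translates of $A$. By (3) and Lemma 1, the averages of $\mathcal E$ and of $\ell^{-1}e(D)$ are $O((1+\varepsilon)\ell^2)$.

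For the remaining term, one integration by parts gives
$$\hat v_{\rm out}(k)=-\frac{4\pi}{|k|^2}\int_0^\infty\zeta'(s)\cos(R|k|s)\,ds\qquad(k\ne0).$$
The integral is a Schwartz function of $R|k|$, and $R\ge\ell\ge1$. By Plancherel's theorem and Lemma 1, the average of $\mathbb E\,\mathcal G(\phi_{\rm tot})$ is at most
$$\frac C{L^6}\sum_{k\ne0}\frac{\mathbb E|\hat q(k)|^2}{|k|^2\langle k\rangle^2}\lesssim1+\varepsilon.$$
This proves (1).

The quantities $\mathcal E$ and $\mathcal E'$ depend only on the nuclei and the density matrix of the electrons. In a periodic system they are the same for all translates, so each equals its average. ∎

*Proof of Theorem 2.* Subadditivity and the Araki–Lieb inequality [19] give
$$|S(XY)-S(X)|\le S(Y).\tag{15}$$
Put $y=(1+|t|)/L$. If $y\ge1$, the claim follows from (15) and Lemmas 1 and 2.

Otherwise, let $A_j$ be $A$ shifted by $j$ in the normal direction, for $1\le j\le M\le L$. Compare both $A$ and $A_j$ with their intersection. By (15) and Lemmas 1 and 2, at every time,
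$$|S_A-S_{A_j}|\lesssim\beta(1+\varepsilon)L^3+\beta^{-3/2}ML^2.$$
For a slab, $\mathcal E'=0$. For each cell $c$, the weights $\omega_c$ of the slabs $A_j$ sum over $j$ to $O(1)$. Averaging (14) over $j$ therefore yields
$$|S_A(t)-S_A(0)|\lesssim(1+\varepsilon)L^3\Big(\frac{1+|t|}M+\beta+\beta^{-3/2}\frac ML\Big).$$
Take $\beta=y^{2/7}$ and $M=\lceil Ly^{5/7}\rceil$. ∎

## VI. Achievable Growth

This section proves Theorem 3. Place one electron in each cell, in a translate of a fixed real smooth orbital supported inside the cell. Put the spins in cells $(j_1,j_2,j_3)$ and $(j_1,j_2,-1-j_3)$ into a singlet. Call this state $\psi_0$.

Its energy is $O(L^3)$. Indeed, the orbitals are disjoint, so the Coulomb energy is the Hartree energy of a smooth $\mathbb Z^3$-periodic density minus $L^3$ bounded self-energies.

Let $A_j$ be the slab whose third coordinate lies in $[j,j+L/2)$. Counting the singlets cut by $A_j$ shows that its entropy $s(j)$ has period $L/2$ and
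$$s(j)=2L^2\log2\cdot|j-L/4|\qquad(0\le j\le L/2).$$
For an integer $0\le b\le L/8$, at least half of the intervals $(j-b,j)$ contain no corner of $s$. The average of $|s(j-b)-s(j)|$ over $j$ is thus at least $L^2b\log2$.

Theorem 1 gives an absolute constant $C_1$ such that, for $t\ge1$, the evolution of $\psi_0$ changes these entropies by at most $C_1L^2t$ on average.

Now give each electron the extra momentum $V/2$ in the third direction, where $V\in4\pi\mathbb N$ and $V\log2\ge C_1+1$. This boost is a product of unitaries on the two sides of every cut, and it adds $V^2/4$ to the energy density. By Galilean invariance, the boosted entropy of $A_j$ at time $t$ equals the unboosted entropy of $A_{j-Vt}$ at time $t$. Taking $b=Vt$, the average change is at least
$$L^2Vt\log2-C_1L^2t\ge L^2t.\qquad∎$$

## VII. Conclusion

A dynamical area law was proved for electrons with exact Coulomb forces, uniformly in the particle number and under a mean energy bound alone. Its averaged form was shown to have the optimal order in area and time. Two extensions remain open: quantum nuclei, and the area law for a fixed box when a nonperiodic initial state has uniformly bounded local energy.

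## Appendix

### A. Proof of Lemma 1

Let $u=v-v_{\rm near}$. For $k\ne0$,
$$\hat u(k)=c_0\int_1^\infty s\,\hat\eta(sk)^2\,ds\ge0.$$
Since $\hat\eta$ is analytic and nonzero, $\hat u(k)\gtrsim|k|^{-2}$ for $0<|k|\le1$. Also, $u(0)$ and $\hat u(0)$ are bounded. The part of $H$ due to $u$ equals
$$\frac1{2L^3}\sum_k\hat u(k)|\hat q(k)|^2-\frac{u(0)}2\Big(N+\sum_\nu Z_\nu^2\Big)\ge\frac1{2L^3}\sum_{k\ne0}\hat u(k)|\hat q(k)|^2-CL^3.$$

Apply Hardy's inequality in a ball of radius $2$ around each nucleus. The bound on the nuclear charge per cell gives
$$\sum_\nu Z_\nu v_{\rm near}(\cdot-y_\nu)\le-\tfrac12\Delta+C.$$
The short-range nuclear repulsion is nonnegative. Hence
$$H\ge\frac12\sum_i(-\Delta_i)+\sum_{i<j}v_{\rm near}(x_i-x_j)+\frac1{2L^3}\sum_{k\ne0}\hat u(k)|\hat q(k)|^2-CL^3.$$

There is a constant $s_0>0$ such that $v_{\rm near}(x)\ge1/(2|x|)$ for $|x|\le s_0$. Subdivide the cells into cubes of diameter at most $s_0$. By the Cauchy–Schwarz inequality, the number of pairs within distance $2$ is at most a constant times the sum of $N$ and the number of pairs within distance $s_0$. Energy conservation now bounds $\sum_ce_c$ and the terms of the lemma with $|k|\le1$.

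For $|k|>1$, use $|k|^{-2}\langle k\rangle^{-2}\le2\langle k\rangle^{-4}$. The function $\langle k\rangle^{-4}$ is the Fourier transform of $e^{-|x|}/8\pi$. Thus
$$L^{-3}\sum_k\langle k\rangle^{-4}|\hat q(k)|^2\lesssim\sum_c(N(c)+Z)^2,$$
and (2) completes the proof. ∎

### B. Proof of Lemma 3

Let $A_0=A\setminus W$, and let $X$ denote the system $\mathcal F(A_0)\otimes\mathcal C_1$. By (15) and Lemma 2,
$$|S_A-S(X)_\psi|\lesssim e(W).$$
Side $1$ consists of $X$, the electrons of label $1$ in $W$, and the registers. Write $\mathsf H$ for Shannon entropy. By (15), (9), and Lemma 2,
$$|S(\rho)-S(X)_\Psi|\lesssim e(W)+\sum_\alpha\mathsf H(n_\alpha).$$

It remains to compare $S(X)_\Psi$ with $S(X)_\psi$. Split each $\Phi_\alpha$ into the contributions of $A_0$ and its complement. Since $\theta=0$ on $A_0$, formula (8) factorizes $J$ as $J'J_0$. Here $J_0$ couples the registers to $A_0$ only, and $J'$ does not act on $X$. Therefore $S(X)_\Psi=S(X)_{J_0\psi}$.

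In $J_0\psi$, the system $X$ together with both copies of the registers has entropy $S(X)_\psi$. By (15),
$$|S(X)_\Psi-S(X)_\psi|\le\sum_\alpha\mathsf H(n_\alpha)_{J_0\psi}.$$

Comparison with the distribution proportional to $(1+|n|)^{-2}$ gives $\mathsf H(n)\le C+2\log(1+\mathbb E|n|)$. In both $\Psi$ and $J_0\psi$, we have $\mathbb E|n_\alpha|\lesssim1+\mathbb EN(Q^*)$. The $O(r)$ registers of a block thus contribute
$$\lesssim r\big(\log2r+r^{-3}e(Q^*)\big)\lesssim r^{-3/2}e(Q^*).$$
The lemma follows from (5). ∎

### C. Proof of Lemma 4

Write the Schmidt decomposition $\Psi=\sum_k\sqrt{\lambda_k}\,u_k\otimes w_k$, and put $\gamma_k=\log(\lambda_k+\delta)$.

*Part 1.* If $V$ acts on side $1$, then $\langle G\Psi,V\Psi\rangle=\sum_k\lambda_k\gamma_k\langle u_k,Vu_k\rangle$ is real. Side $2$ is the same.

*Part 2.* In the Schmidt bases,
$$\mathcal R(O_1\otimes O_2)=\sum_{k,l}\sqrt{\lambda_k\lambda_l}\,(\gamma_k-\gamma_l)\,(O_1)_{kl}(O_2)_{kl}.$$
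Define
$$\|O\|_*^2=\sum_{k,l}\sqrt{\lambda_k\lambda_l}\,|\gamma_k-\gamma_l|\,|O_{kl}|^2.$$
The product bound is the Cauchy–Schwarz inequality. Since $|\gamma_k-\gamma_l|\le|\log(\lambda_k/\lambda_l)|$,
$$\sqrt{\lambda_k\lambda_l}\,|\gamma_k-\gamma_l|\le20\big(\lambda_k^{11/20}\lambda_l^{9/20}+\lambda_k^{9/20}\lambda_l^{11/20}\big)\le40\big(\mu^{9/20}\lambda_k+\mu^{-11/20}\lambda_l\big).$$
Finally, $\sum\lambda_k|O_{kl}|^2\le\|O^\dagger\Psi\|^2$ and $\sum\lambda_l|O_{kl}|^2\le\|O\Psi\|^2$.

*Part 3.* Let $I_j=\{k:2^{-j-1}<\lambda_k\le2^{-j}\}$, and let $\Psi_j$ be the part of $\Psi$ with indices in $I_j$. Put $G_j=G-\log(2^{-j}+\delta)$. Then
$$\mathcal R(V)=\sum_{j,j'}\big(\langle G_j\Psi_j,V\Psi_{j'}\rangle-\langle\Psi_j,VG_j\Psi_{j'}\rangle\big).\tag{16}$$
On $I_{j'}$, the eigenvalues of $G_j$ have modulus at most $1+|j-j'|$. We bound each summand of (16) in two ways.

First, $X$ acts on one side, and the Schmidt vectors on the other side are orthonormal. Multiplying the Schmidt coefficients of $\Psi_j$ by numbers of modulus at most $b$ therefore increases $\|X\Psi_j\|$ by a factor of at most $b$. Also $\sum_j\|X\Psi_j\|^2=\|X\Psi\|^2$. The same holds for $Y$. Thus the summand is at most
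$$2(1+|j-j'|)\,\|X\Psi_j\|\,\|Y\Psi_{j'}\|.\tag{17}$$

Second, since $O_1$ and $O_2$ are contractions,
$$\sum_{k\in I_j,\,l\in I_{j'}}|(O_1)_{kl}(O_2)_{kl}|\le\min\{|I_j|,|I_{j'}|\}.$$
Also $|I_j|\le2^{j+1}\|\Psi_j\|^2$. Thus the summand is at most
$$4(1+|j-j'|)\,2^{-|j-j'|/2}\,\|\Psi_{\min(j,j')}\|^2.\tag{18}$$

Sum (17) and (18) at fixed $m=j-j'$. This gives
$$|\mathcal R(V)|\lesssim\sum_{m\in\mathbb Z}(1+|m|)\min\big\{\|X\Psi\|\|Y\Psi\|,\,2^{-|m|/2}\big\}.$$
The claim follows from $\min\{x,y\}\le x^{9/10}y^{1/10}$. ∎

### D. Proof of Lemma 6

Let $f=\eta((\cdot-u)/s)$. Then
$$V_{\rm near}=c_0\int_0^1\frac{ds}{s^5}\int_\Lambda du\,N_1(f)N_2(f).$$
By Hardy's inequality and dominated convergence, the truncations to $s>s_1$ converge on $\Psi$ as $s_1\downarrow0$. Only points $u$ in the $1/2$-neighborhood $W'$ of $W$ contribute. By part 2 of Lemma 4, it suffices to prove, for each label $a$, that
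$$\int_0^1\frac{ds}{s^5}\int_{W'}du\,\|N_a(f)\|_*^2\lesssim\mathcal E.$$
From now on, $d\Gamma$ and all particle sums refer to label $a$. These operators are bounded on the sectors with at most $N$ particles.

Two consequences of the Pauli principle are needed. For Hilbert–Schmidt $X$ and bounded $Y$,
$$\|d\Gamma(X^\dagger Y)\Psi\|^2\le\|X\|_2^2\ \mathbb E\,d\Gamma(Y^\dagger Y).\tag{19}$$
To see this, write the singular value decomposition $X=\sum s_k|\alpha_k\rangle\langle\beta_k|$. Then $d\Gamma(X^\dagger Y)=\sum s_kc^\dagger(\beta_k)c(Y^\dagger\alpha_k)$, and (19) follows from $\|c^\dagger(\beta_k)\|=1$ and the Cauchy–Schwarz inequality.

Next, for $B,B'\ge0$,
$$\sum_{i\ne j}B_iB'_j\le(\operatorname{Tr}B)\,d\Gamma(B').\tag{20}$$
Indeed, for an orthonormal basis $(\beta_k)$, the left side equals $\sum_kc^\dagger(\sqrt{B'}\beta_k)\,d\Gamma(B)\,c(\sqrt{B'}\beta_k)$, and $d\Gamma(B)\le\operatorname{Tr}B$.

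Let $M$ be convolution with an even nonnegative mollifier rescaled to radius $s^{3/5}$. Put
$$F=\sqrt f,\qquad X=FM,\qquad Y=F(1-M).$$
Then $\|Y\|\le2$ and $h:=\|X\|_2^2\lesssim s^3s^{-9/5}=s^{6/5}$. For $O\in\{F,X,Y\}$, write $E_O=\mathbb E\,d\Gamma(O^\dagger O)$. Let $E_{FF}=\mathbb E\sum_{i\ne j}f(x_i)f(x_j)$. Note that $E_X\le2E_F+2E_Y$.

Expand $f=(X+Y)^\dagger(X+Y)$ and treat the resulting terms in turn.

- By (19) and (12), $\|d\Gamma(X^\dagger X)\|_*^2\lesssim hE_X$.

- Let $O=d\Gamma(X^\dagger Y)$. By (19), $\|O\Psi\|^2\le hE_Y$. Since $[O,O^\dagger]\le d\Gamma(X^\dagger YY^\dagger X)$, we also have $\|O^\dagger\Psi\|^2\le hE_Y+4E_X$. Using (12) with $\mu=s^{12/5}$ gives
$$\|O\|_*^2=\|O^\dagger\|_*^2\lesssim s^{27/25}E_X+s^{-3/25}E_Y.$$

- Finally, $\|d\Gamma(Y^\dagger Y)\Psi\|^2\le4E_Y+\sum_{i\ne j}\|Y_iY_j\Psi\|^2$. Write $Y_iY_j=F_iF_j-X_iF_j-Y_iX_j$ and apply (20). This gives
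$$\|d\Gamma(Y^\dagger Y)\|_*^2\lesssim E_Y+E_{FF}+hE_F.$$

Altogether,
$$\|N_a(f)\|_*^2\lesssim E_{FF}+s^{27/25}E_F+s^{-3/25}E_Y.\tag{21}$$

The integral of $s^{-5}E_{FF}$ over $s$ and $u$ is at most a constant times the expected repulsion $v_{\rm near}$ of the pairs near $W$. This is $O(\mathcal E)$. By (2),
$$\int_{W'}E_F\,du\lesssim s^3\mathcal E.$$
For any function $\varphi$, the $L^2$ norm of $(1-M)\varphi$ on a set is at most $s^{3/5}$ times the $L^2$ norm of $\nabla\varphi$ on the unit neighborhood of that set. By (9),
$$\int_{W'}E_Y\,du\lesssim s^{3+6/5}\mathcal E.$$
The last two terms of (21) therefore contribute at most $C\mathcal E\int_0^1s^{-23/25}ds\lesssim\mathcal E$. ∎
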